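\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\title[Lagrangian products and the Sutherland system]{Lagrangian Products, Toric Domains and the Sutherland System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ostrover, Ramos and Sepe used the periodic Toda lattice to compare the Lagrangian product of a simplex and a symmetric star-shaped set $A$ with a toric domain. We replace their argument by a short computation with one Hermitian matrix. Their theorem asserts two symplectic embeddings. We prove the first for every open symmetric $A$, with no loss of size. We show that the second is false in the stated generality, and we prove it whenever $A$ is a union of symmetric convex sets. In that case the two domains are even symplectomorphic. In particular, the product of the simplex and the Voronoi cell of the root lattice $A_{n-1}$ is symplectomorphic to a ball for every $n$.
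\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-int}

A domain in phase space can be a symplectic ball without looking like one. Many such examples are Lagrangian products $A\times_L B=\{(q,p)\mid q\in A,\ p\in B\}$, with the form $\omega_0=\sum_j dq_j\wedge dp_j$. These products link symplectic capacities to billiards and to convex geometry (see \cite{AAKO}, and \cite{BMP} for a recent account). Since symplectic invariants are best understood for toric domains, one is led to the following question.

\begin{ques}\label{ques}
Which Lagrangian products are symplectomorphic to a ball or, more generally, to a toric domain?
\end{ques}

Known examples include the product of a square and a diamond \cite{LMS}, the Lagrangian bidisk \cite{R}, and the product of a cube with any bounded open union of centered coordinate boxes \cite{RS}. This note concerns the examples found by Ostrover, Ramos and Sepe \cite{ORS}. Fix $n\ge2$, let $W=\{x\in\R^n\mid x_1+\dots+x_n=0\}$, and put
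\begin{align*}
\fS&=\{q\in W\mid q_j-q_{j+1}<1\text{ for }1\le j\le n\},\qquad q_{n+1}:=q_1,\\
\fP&=\{p\in W\mid \max_j p_j-\min_j p_j<1\}.
\end{align*}
Thus $\fS$ is an open simplex and $\fP$ is the open Voronoi cell of the lattice $A_{n-1}$.

\begin{thm}\label{thm-ball}
The product $\fS\times_L\fP$ is symplectomorphic to the open ball $\{z\in\C^{n-1}\mid \pi|z|^2<n\}$.
\end{thm}

For $n=3$ this is \cite[Corollary 1.3]{ORS}.\footnote{All references to \cite{ORS} are to the arXiv text. We have not compared it with the journal version.} For general $n$, \cite[Theorem 1.2]{ORS} gives the weaker relation of \emph{symplectic equivalence}. Here $Y$ is symplectically equivalent to $X$ if for all $0<\varepsilon<1$ there are symplectic embeddings
\begin{equation}\label{eq:equiv}
(1-\varepsilon)Y\hookrightarrow X\hookrightarrow(1+\varepsilon)Y .
\end{equation}

The ball is one member of a family. Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_{n-1}|^2)$, and write $X_\Omega=\mu^{-1}(\Omega)\subset\C^{n-1}$ for the toric domain over $\Omega\subset\R^{n-1}_{\ge0}$. The symmetric group $S_n$ acts on $W$ by permuting coordinates. Let $\rho:W\to\R^{n-1}_{\ge0}$ be the $S_n$-invariant map such that
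\[
\rho(y)=n\,(y_2-y_1,\dots,y_n-y_{n-1})\qquad\text{when }y_1\le\dots\le y_n .
\]
It induces a homeomorphism $W/S_n\to\R^{n-1}_{\ge0}$. The main theorem of \cite{ORS}, Theorem 1.4 there, is the following assertion.
\begin{enumerate}[label=$(*)$]
\item If $A\subset W$ is $S_n$-invariant, open, bounded and star-shaped (that is, $rA\subset A$ for $0\le r\le 1$), then \eqref{eq:equiv} holds for $Y=\fS\times_LA$ and $X=X_{\rho(A)}$.
\end{enumerate}

\emph{As it stands, $(*)$ is false for every $n\ge3$}: the second embedding need not exist (Proposition \ref{prop:star}). It fails even for one of the polydisk examples of \cite{ORS} (Proposition \ref{prop:hexagram}). So that embedding requires a further hypothesis. For $y\in W$ let $\Pi(y)$ be the convex hull of the orbit $S_n\cdot y$. We call $A$ \emph{balanced} if
\[
\Pi(y)\subset A\qquad\text{for every }y\in A,
\]
or equivalently, if $A$ is a union of $S_n$-invariant convex sets. This is the condition of the same name in \cite{RS}, with permutations in place of sign changes. A balanced set is $S_n$-invariant, and it is star-shaped because $0\in\Pi(y)$. Our main result reads as follows.

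\begin{thm}\label{thm-main}
Let $A\subset W$ be open and $S_n$-invariant.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The product $\fS\times_LA$ embeds symplectically into $X_{\rho(A)}$.
\item If $A$ is balanced, then $\fS\times_LA$ is symplectomorphic to $X_{\rho(A)}$.
\end{enumerate}
\end{thm}

If $A$ is star-shaped, then $(1-\varepsilon)Y\subset Y\subset(1+\varepsilon)Y$. Hence (a) gives the first embedding of $(*)$ in full generality, and (b) gives all of $(*)$ for balanced sets. We do not know whether the second embedding exists for some sets whose closure is not balanced.

\begin{proof}[{\bf Proof of Theorem \ref{thm-ball}}]
The set $\fP$ is convex and $S_n$-invariant, hence balanced. The components of $\rho(p)$ add up to $n(\max_j p_j-\min_j p_j)$, so $X_{\rho(\fP)}=\{\pi|z|^2<n\}$. Now apply Theorem \ref{thm-main}(b).
\end{proof}

We keep the strategy of \cite{R,RS,ORS}, which is to approximate a billiard by smooth integrable systems, but we change the system. The actions of the Toda lattice are hyperelliptic integrals. The proof in \cite{ORS} analyzes their asymptotics, and it rests on the spectral theory of periodic Jacobi matrices \cite{vM} and on the global Birkhoff coordinates of Henrici and Kappeler \cite{HK1,HK2}. We use the Sutherland system instead. Its phase space is exactly $\fS\times_LW$, and its actions are affine functions of the eigenvalues of its Lax matrix. The billiard limit then amounts to the continuity of eigenvalues, and the global coordinates can be built from scratch. Beyond basic symplectic geometry, the proof of Theorem \ref{thm-main} uses four facts from matrix theory (see \cite{HJ}): rank one interlacing, Cauchy's determinant, Jacobi's identity for complementary minors, and Schur's theorem on diagonals.

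The existence of global coordinates for the Sutherland system is a theorem of Ruijsenaars \cite{Ru}, derived again by Feh\'er and Ayadi \cite{FA} through symplectic reduction (see also \cite{LMRS}). We do not assume it. Our proof takes the Lax matrix from Moser \cite{Mo}, the relation \eqref{eq:KKS} from Kazhdan, Kostant and Sternberg \cite{KKS}, and the Cauchy matrix \eqref{eq:V}, with its real form, from \cite{Ru,FA}. It is shorter for two reasons. We use principal minors as coordinates, so the map is visibly smooth along the singular tori, and we deduce bijectivity from properness, so no inverse has to be constructed. Finally, $\varepsilon$ is removed by a standard exhaustion argument, as in \cite{LMS,PVN,RS}.

\medskip
\noindent{\bf Structure of the paper:}
Section \ref{sec-examples} treats ellipsoids and gives the counterexamples to $(*)$. Nothing in it is used later. Section \ref{sec-Sutherland} constructs symplectomorphisms $\fS\times_LW\to\C^{n-1}$, and Section \ref{sec-proof} deduces Theorem \ref{thm-main}.

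\section{Some examples and counterexamples}\label{sec-examples}

\subsection{Ellipsoids and polydisks in dimension four}
Let $n=3$ and $0<a\le b$. Let $A_{a,b}$ be the $S_3$-invariant set given for $y_1\le y_2\le y_3$ by
\[
\frac{y_2-y_1}{a}+\frac{y_3-y_2}{b}<1 .
\]
If $b\le2a$, the coefficients of $y_1,y_2,y_3$ on the left are nondecreasing. By the rearrangement inequality, $A_{a,b}$ is then an intersection of six half-planes, so Theorem \ref{thm-main}(b) applies.

\begin{cor}
If $a\le b\le 2a$, then $\fS\times_LA_{a,b}$ is symplectomorphic to the ellipsoid $\{\pi|z_1|^2/(3a)+\pi|z_2|^2/(3b)<1\}$.
\end{cor}

This is the convex case of \cite[Corollary 2.2]{ORS}. For the non-convex sets of \cite[Section 2]{ORS} we obtain only the embedding into the toric domain. The next result shows that the opposite embedding, asserted in \cite[Corollary 2.3]{ORS}, can fail. Put
\[
P(a,a)=\{z\in\C^2\mid\max_k\pi|z_k|^2<a\},\qquad N(b)=\{z\in\C^2\mid\min_k\pi|z_k|^2<b\}.
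\]
Gutt and Hutchings \cite[Proposition 1.20]{GH} proved that $P(a,a)$ embeds symplectically into $N(b)$ only if $a\le b$.

\begin{prop}\label{prop:hexagram}
Let $A=\rho^{-1}([0,3)^2)$, a six-pointed star. If $R>1$ is close enough to $1$, then $X_{\rho(A)}=P(3,3)$ does not embed symplectically into $R(\fS\times_LA)$.
\end{prop}

\begin{proof}
Let $m(p)=\min_{i\ne j}|p_i-p_j|$. On $\overline A$ we have $m\le1$, with equality only at the six tips $e_i-e_k$. We construct a flow that lowers $m$ at the tips and keeps $q$ in $\fS$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,3/4]$ and $\chi(1)>0$. For $\{i,j,k\}=\{1,2,3\}$, set $f_{i,j}(p)=\chi(p_i)$ if $p_j>p_k$, and $f_{i,j}(p)=0$ otherwise. This function is smooth near $\overline A$, because on $\overline A$ the equality $p_j=p_k$ forces $p_i\le2/3$. With indices modulo $3$, put $x_i=1-q_i+q_{i+1}$, so that $\fS=\{x_1,x_2,x_3>0\}$, and let
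\[
H=\sum_{i=1}^3x_i\,(f_{i,i+1}-f_{i+1,i}).
\]
The flow $\dot q=\nabla_pH$, $\dot p=-\nabla_qH$ is defined near $\overline\fS\times_L\overline A$ for a short time. Up to a term independent of $i$, we have $\dot q_i=\alpha_ix_i-\beta_ix_{i-1}$ with $\alpha_i,\beta_i\in\{0,\chi'(p_i)\}$. Hence
\[
\dot x_i=-(\alpha_i+\beta_{i+1})x_i+\alpha_{i+1}x_{i+1}+\beta_ix_{i-1}.
\]
The $\alpha_i$ and $\beta_i$ are bounded and nonnegative, so if all $x_i$ start positive, they stay positive.

Near the tip $e_i-e_k$, with $j$ the remaining index, $H=(q_j-q_i\pm1)\chi(p_i)$ and $\dot p=\chi(p_i)(e_i-e_j)$. So the positive number $p_j-p_k$, which is at most $1$ on $\overline A$ near this tip, strictly decreases. Away from the tips, $m$ is bounded away from $1$. By compactness, there is $s<1$ such that the flow at some small time embeds $\fS\times_LA$ into $\fS\times_L\{m<s\}$. By Theorem \ref{thm-main}(a), the latter embeds into $N(3s)$. An embedding of $P(3,3)$ into $R(\fS\times_LA)$ would thus give one into $N(3sR^2)$, which is impossible when $sR^2<1$.
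\end{proof}

\subsection{Thin stars}
The next example does not depend on Theorem \ref{thm-main}, and shows that $(*)$ fails by an arbitrarily large factor. We use a theorem of Polterovich \cite{P}. Let $T$ be a closed Lagrangian submanifold of a symplectic vector space, and suppose that the symplectic areas of the loops in $T$ form the group $a\Z$, with $a>0$. If the time-one map of a compactly supported Hamiltonian $H$ displaces $T$ from itself, then $\max H-\min H\ge a/2$.

Here and in the rest of the paper we write
\[
\delta=\bigl(-\tfrac{n-1}2,-\tfrac{n-3}2,\dots,\tfrac{n-1}2\bigr)\in W,\qquad\text{so that }\rho(\delta)=(n,\dots,n).
\]

\begin{prop}\label{prop:star}
For all $n\ge3$ and $R\ge1$ there is an $S_n$-invariant, open, bounded, star-shaped set $A\subset W$ such that $X_{\rho(A)}$ does not embed symplectically into $R(\fS\times_LA)$.
\end{prop}

\begin{proof}
Let $A$ be the open $\eta$-neighborhood of the union of the segments $[0,\sigma\delta]$, $\sigma\in S_n$. It has the four listed properties. For small $\eta$ we displace the product with little energy, in the spirit of \cite{LS}. Let
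\[
h(p)=\sin(p_1-p_2)+\sin(p_2-p_3+1).
\]
At a critical point of $h$ on $W$, both arguments lie in $\frac\pi2+\pi\Z$. At $p=t\sigma\delta$ they equal $kt$ and $lt+1$ for nonzero integers $k,l$. Since $\pi$ is irrational, $h$ has no critical point on the lines $\R\sigma\delta$. As $\nabla h$ is periodic along these lines, there is $C>0$ such that $C|\nabla h|>R\diam\fS$ on all of them.

Fix $N>8C/n$ and put $H(q,p)=\frac CN h(Np)$. If $\eta$ is small, then $|\nabla_pH|>R\diam\fS$ for all $p\in RA$. So the time-one map $(q,p)\mapsto(q+\nabla_pH,p)$ displaces $R(\fS\times_LA)$. This remains true if we cut $H$ off far away, and then $\max H-\min H\le4C/N<n/2$.

The domain $X_{\rho(A)}$ contains the torus $\mu^{-1}(n,\dots,n)$, whose group of areas is $n\Z$. The domain is star-shaped, hence simply connected, so any symplectic embedding of it preserves the areas of loops. By Polterovich's theorem, the image of the torus cannot lie in $R(\fS\times_LA)$.
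\end{proof}

\section{The Sutherland system}\label{sec-Sutherland}

\subsection{The Lax matrix}
Let $M=\fS\times_LW$. A point $q\in W$ lies in $\fS$ exactly when
\[
q_1+1<q_2+2<\dots<q_n+n<q_1+1+n .
\]
So the points $u_j=\exp\bigl(2\pi\ii(q_j+j)/n\bigr)$ of the unit circle are distinct for $q\in\fS$, while two of them coincide for $q\in\partial\fS$. The unitary matrix $U=\diag(u_1,\dots,u_n)$ has constant determinant. For $g\ge0$ and $(q,p)\in M$, define a traceless Hermitian matrix $L=L^g(q,p)$ by
\[
L_{jj}=p_j,\qquad L_{jk}=\frac{g}{u_j\bar u_k-1}\quad(j\ne k).
\]
Let $\lambda^g=(\lambda_1,\dots,\lambda_n):M\to W$ list its eigenvalues in nondecreasing order.

For the rest of this section $g>0$. The map $\lambda^g$ is proper, because $\fS$ is bounded and
\begin{equation}\label{eq:proper}
|\lambda^g|^2=\Tr L^2=|p|^2+g^2\sum_{j\ne k}|u_j-u_k|^{-2}.
\end{equation}
(This function is twice the Sutherland Hamiltonian.) Let $\one$ be the column vector $(1,\dots,1)^T$. Comparing entries gives
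\begin{equation}\label{eq:KKS}
U(L+gI)U^{-1}=L+g\one\one^*.
\end{equation}
So the $k$-th eigenvalue of $L+g\one\one^*$ is $\lambda_k+g$. By interlacing, the $k$-th eigenvalue of a rank one Hermitian perturbation of $L$ is at most $\lambda_{k+1}$. Therefore
\begin{equation}\label{eq:gap}
\lambda_{k+1}-\lambda_k\ge g\qquad(1\le k<n).
\end{equation}
In particular, the eigenvalues are simple. They are thus real analytic in $(g,q,p)$, and locally
\[
L=G\Lambda G^{-1},\qquad\Lambda=\diag(\lambda_1,\dots,\lambda_n),
\]
where $G$ is unitary and smooth in $(g,q,p)$. The matrix $G$ is unique up to a diagonal unitary factor on the right.

Let $M^*\subset M$ be the open set where all the inequalities \eqref{eq:gap} are strict. It is nonempty, as one sees by fixing $q$ and taking the $p_j$ far apart. By analyticity, it is dense.

\subsection{Global coordinates}

\begin{thm}[cf.\ \cite{Ru,FA}]\label{thm-coord}
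There are symplectomorphisms $\Psi_g:M\to\C^{n-1}$, depending smoothly on $g>0$, whose components $z_k$ satisfy
\begin{equation}\label{eq:action}
\pi|z_k|^2=n(\lambda_{k+1}-\lambda_k-g).
\end{equation}
\end{thm}

\begin{proof}
Put $V=G^{-1}UG$, $v=G^{-1}\one$ and $w=V^{-1}v$. Then \eqref{eq:KKS} becomes
\begin{equation}\label{eq:KKS2}
V\Lambda V^{-1}-\Lambda=g(vv^*-I).
\end{equation}
Let $D_k$ be the upper left $k\times k$ minor of $V$. It does not depend on the choice of $G$, so it is a smooth function on all of $M$. The coordinate $z_k$ will be a positive multiple of $D_k$.

\smallskip
\noindent\emph{Step 1: the map.}
Multiplying \eqref{eq:KKS2} by $V$ on the right gives $(\lambda_k-\lambda_j+g)V_{jk}=gv_j\bar w_k$. So on $M^*$ we have
\begin{equation}\label{eq:V}
V_{jk}=\frac{g\,v_j\bar w_k}{\lambda_k+g-\lambda_j}.
\end{equation}
Since $V$ has no zero row or column, no $v_j$ or $w_k$ vanishes on $M^*$. Cauchy's formula states that
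\[
\det\Bigl(\frac1{x_k-y_j}\Bigr)=\frac{\prod_{j<k}(x_k-x_j)(y_j-y_k)}{\prod_{j,k}(x_k-y_j)}.
\]
Take $x_k=\lambda_k+g$ and $y_j=\lambda_j$. For the principal submatrix $V_J$ with index set $J$ we get, on $M^*$,
\begin{equation}\label{eq:minor}
\det V_J=\prod_{j\in J}v_j\bar w_j\prod_{\substack{i,j\in J\\ i<j}}c_{ij}^{-1},\qquad
c_{ij}:=1-\frac{g^2}{(\lambda_j-\lambda_i)^2}.
\end{equation}
Now let $J=\{1,\dots,k\}$ with $k<n$. Jacobi's identity says that $\det V_{J^c}=\det V\cdot\det\bigl((V^{-1})_J\bigr)$, and the last factor is $\overline{D_k}$ because $V$ is unitary. Hence, by \eqref{eq:minor},
\[
|D_k|^2=\frac{\det V_J\,\det V_{J^c}}{\det V}=\prod_{i\le k<j}c_{ij}=(\lambda_{k+1}-\lambda_k-g)\,b_k,
\]
where
\[
b_k=\frac{\lambda_{k+1}-\lambda_k+g}{(\lambda_{k+1}-\lambda_k)^2}\prod_{\substack{i\le k<j\\ j-i\ge2}}c_{ij}.
\]
By density, the formula for $|D_k|^2$ holds on all of $M$. By \eqref{eq:gap}, $b_k$ is smooth and positive on all of $M$. So
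\[
z_k=\sqrt{\frac n{\pi b_k}}\;D_k,\qquad \Psi_g=(z_1,\dots,z_{n-1})
\]
defines a map that is smooth in $(g,q,p)$ and satisfies \eqref{eq:action}.

\smallskip
\noindent\emph{Step 2: $\Psi_g$ is symplectic.}
Fix $g$. It suffices to work near a point of $M^*$. There we choose the phases of the columns of $G$ so that every $v_j$ is positive, and we write $\bar w_k=|w_k|e^{\ii\theta_k}$. By \eqref{eq:V}, $V=O\diag(e^{\ii\theta_1},\dots,e^{\ii\theta_n})$, where $O$ is real and unitary. The matrix $O^{-1}dO$ is skew-symmetric and so has zero diagonal. Therefore
\[
\Tr(\Lambda V^{-1}dV)=\ii\sum_k\lambda_k\,d\theta_k .
\]
Let $\gamma=G^{-1}dG$. Differentiating $U=GVG^{-1}$ gives
\[
G^{-1}(U^{-1}dU)G=V^{-1}dV+V^{-1}\gamma V-\gamma .
\]
Multiply by $\Lambda$, take traces and use \eqref{eq:KKS2}:
\begin{equation}\label{eq:oneform}
\frac{2\pi\ii}n\sum_jp_j\,dq_j=\Tr(LU^{-1}dU)=\ii\sum_k\lambda_k\,d\theta_k+g\,v^*\gamma v-g\Tr\gamma .
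\end{equation}
The form $\Tr\gamma=d\log\det G$ is closed. Since $Gv=\one$ is constant, $\gamma v=-dv$. Since $v$ is real and $|v|^2=n$, it follows that $v^*\gamma v=-\frac12d|v|^2=0$.

Put $\varphi_k=\theta_1+\dots+\theta_k$. The $c_{ij}$ are positive on $M^*$, so by \eqref{eq:minor}, $\varphi_k$ is an argument of $D_k$, and hence of $z_k$ if $k<n$. Moreover $d\varphi_n=0$, because $D_n=\det U$ is constant. Taking $d$ of \eqref{eq:oneform} and summing by parts, we find
\[
\omega_0=-\frac n{2\pi}\sum_{k=1}^nd\lambda_k\wedge d\theta_k
=\frac n{2\pi}\sum_{k=1}^{n-1}d(\lambda_{k+1}-\lambda_k)\wedge d\varphi_k
=\frac12\sum_{k=1}^{n-1}d|z_k|^2\wedge d\varphi_k .
\]
The last expression is the pullback of the standard form on $\C^{n-1}$.

\smallskip
\noindent\emph{Step 3: $\Psi_g$ is bijective.}
By Step 2, $\Psi_g$ is a local diffeomorphism. By \eqref{eq:action}, a bound on $\Psi_g$ gives a bound on $\lambda^g\in W$, so $\Psi_g$ is proper by \eqref{eq:proper}. It is therefore a covering map. As $M$ is connected and $\C^{n-1}$ is simply connected, $\Psi_g$ is a diffeomorphism.
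\end{proof}

\section{The proof of the main result}\label{sec-proof}

\subsection{From the Sutherland system to the billiard in $\fS$}
By \eqref{eq:gap} and \eqref{eq:action}, we have $\mu\circ\Psi_g=\rho(\lambda^g-g\delta)$. So for every $S_n$-invariant $B\subset W$ and every $x\in M$,
\begin{equation}\label{eq:member}
\Psi_g(x)\in X_{\rho(B)}\iff\lambda^g(x)-g\delta\in B .
\end{equation}
The billiard corresponds to $g=0$, where $\lambda^0(q,p)$ is the nondecreasing rearrangement of $p$.

\begin{lem}\label{lem:limit}\mbox{}
\begin{enumerate}[label=\textup{(\alph*)}]
\item As $g\to0$, we have $\lambda^g\to\lambda^0$ uniformly on compact subsets of $M$.
\item If $0\le g'\le g$, then $\lambda^{g'}(x)\in\Pi(\lambda^g(x))$ for all $x\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the continuity of eigenvalues. For (b), recall Schur's theorem: in any orthonormal basis, the diagonal of a Hermitian matrix with spectrum $y$ lies in $\Pi(y)$. The standard basis gives $p\in\Pi(\lambda^g)$, so $\Pi(\lambda^0)\subset\Pi(\lambda^g)$. Thus the diagonals of both $L^0$ and $L^g$ in an eigenbasis of $L^{g'}$ lie in $\Pi(\lambda^g)$. Since $L^{g'}$ is a convex combination of $L^0$ and $L^g$, so does $\lambda^{g'}$.
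\end{proof}

\begin{rem}\label{rem:eps}
For convex $A$, and in particular for $\fP$, the proof of $(*)$ ends here. Indeed, for small $g$,
\[
\Psi_g\bigl((1-\varepsilon)(\fS\times_LA)\bigr)\subset X_{\rho(A)}\subset\Psi_g\bigl(\fS\times_L(1+\varepsilon)A\bigr).
\]
The first inclusion follows from \eqref{eq:member} and Lemma \ref{lem:limit}(a), since the shrunken product is relatively compact in $\fS\times_LA$. For the second, if $\Psi_g(q,p)\in X_{\rho(A)}$, then $\lambda^g\in A+g\delta\subset(1+\varepsilon)A$, and so $p\in\Pi(\lambda^g)\subset(1+\varepsilon)A$.
\end{rem}

\begin{rem}
The last step of the proof in \cite{ORS} claims the analogue of the second inclusion for all star-shaped $A$. It appeals to \cite[Proposition 4.4(a)]{ORS}, where the convergence is uniform only away from $\partial\fS$. However, the invariant tori approach $\partial\fS$. During a collision the momentum runs along the segment from $p$ to its mirror image, and this segment may leave a star-shaped set. It cannot leave a balanced one.
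\end{rem}

\subsection{The proof of Theorem \ref{thm-main}}
It remains to assemble the maps $\Psi_g$ into a single map.

\begin{lem}\label{lem:glue}
Let $Y\subset M$ be open, and let $K_1\subset K_2\subset\cdots$ be compact subsets of $Y$ whose interiors cover $Y$. Let $X_1\subset X_2\subset\cdots$ be open subsets of $\C^{n-1}$ with union $X$, and let $g_1>g_2>\dots>0$. If
\begin{equation}\label{eq:in}
\Psi_g(K_j)\subset X_j\qquad\text{for all $j$ and all }0<g\le g_j,
\end{equation}
then $Y$ embeds symplectically into $X$. If in addition
\begin{equation}\label{eq:onto}
X_j\subset\Psi_{g_{j+1}}(K_{j+1})\qquad\text{for all }j,
\end{equation}
then $Y$ is symplectomorphic to $X$.
\end{lem}

\begin{proof}
The maps $\Psi_g\circ\Psi_{g_{j+1}}^{-1}$, $g\in[g_{j+1},g_j]$, form a symplectic isotopy of $\C^{n-1}$, which is necessarily Hamiltonian. Multiply its Hamiltonian by a function that has compact support in $X_j$ and equals $1$ near the compact set $\bigcup_{g\in[g_{j+1},g_j]}\Psi_g(K_j)$. The new isotopy ends at a symplectomorphism $\phi_j$ of $\C^{n-1}$, supported in $X_j$, such that $\phi_j\circ\Psi_{g_{j+1}}=\Psi_{g_j}$ on $K_j$. Put
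\[
F_j=\phi_1\circ\dots\circ\phi_{j-1}\circ\Psi_{g_j}.
\]
Then $F_{j+1}=F_j$ on $K_j$, so the maps $F_j|_{K_j}$ define a symplectic embedding $F:Y\to\C^{n-1}$. Each of $\phi_1,\dots,\phi_j$ maps $X_j$ onto itself. Hence \eqref{eq:in} gives $F(K_j)\subset X_j$, and \eqref{eq:onto} gives $F(K_{j+1})\supset X_j$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
We apply Lemma \ref{lem:glue} to $Y=\fS\times_LA$ and $X=X_{\rho(A)}$.

(a) Take any compact exhaustion $(K_j)$ of $Y$, and let $X_j=X$ for all $j$. The set $\lambda^0(K_j)$ is a compact subset of $A$. By Lemma \ref{lem:limit}(a) and \eqref{eq:member}, condition \eqref{eq:in} holds once each $g_j$ is small enough.

(b) If $C\subset A$ is compact, then $\bigcup_{y\in C}\Pi(y)$ is a compact balanced subset of $A$ containing $C$. So $A$ is the union of compact balanced sets $C_1,C_2,\dots$ with $C_m\subset\Int C_{m+1}$. Choose $g_j$ strictly decreasing to $0$ such that
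\begin{equation}\label{eq:room}
C_m+t\delta\subset\Int C_{m+1}\qquad\text{for }m\le2j\text{ and }|t|\le g_j,
\end{equation}
and put
\[
K_j=(\lambda^{g_j})^{-1}(C_{2j}),\qquad X_j=X_{\rho(\Int C_{2j+1})}.
\]
The $X_j$ are open and increase to $X$, and the $K_j$ are compact by \eqref{eq:proper}. By Lemma \ref{lem:limit}(b),
\begin{equation}\label{eq:mono}
\lambda^g(K_j)\subset C_{2j}\qquad\text{for }0\le g\le g_j .
\end{equation}
Taking $g=0$ gives $K_j\subset Y$, and taking $g=g_{j+1}$ gives $K_j\subset K_{j+1}$. If $x\in Y$, then $\lambda^{g_j}(x)\to\lambda^0(x)\in A$, so $\lambda^{g_j}(x)\in\Int C_{2j}$ for large $j$. Thus the interiors of the $K_j$ cover $Y$.

Condition \eqref{eq:in} follows from \eqref{eq:mono}, \eqref{eq:room} and \eqref{eq:member}. Finally, let $z\in X_j$ and $x=\Psi_{g_{j+1}}^{-1}(z)$. By \eqref{eq:member} and \eqref{eq:room},
\[
\lambda^{g_{j+1}}(x)\in C_{2j+1}+g_{j+1}\delta\subset C_{2j+2}.
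\]
So $x\in K_{j+1}$, which proves \eqref{eq:onto}.
\end{proof}

\end{document}
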